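\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Recovery from rank one measurements]{A short proof of low rank matrix recovery from rank one measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kueng, Rauhut and Terstiege showed that nuclear norm minimization recovers Hermitian $n\times n$ matrices of rank at most $r$, uniformly and robustly, from measurements $\tr(Xa_ja_j^*)$, $j=1,\ldots,m$. They require $m\geq Crn$ if the $a_j$ are Gaussian, and $m\geq Crn\log n$ if they are drawn from an exact or approximate complex projective $4$-design. We derive all of these results from one short argument. The error matrix is encoded in the covariances of $O(r)$ auxiliary Gaussian vectors, at a cost of $O(rn)$ in relative entropy. Uniformity then follows from Jensen's inequality, and the only concentration estimate needed is Hoeffding's lemma for a bounded scalar random variable. We use no nets, no small ball method and no bound on the norm of a random matrix. The argument gives $m\geq Crn$ in every case, so it also covers the recent removal of the logarithm for $4$-designs by Huang and Li.
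\end{abstract}

\maketitle

\section{Introduction}

\subsection{The phase retrieval problem}

In many imaging experiments a detector records only the intensities $|\langle a_j,x\rangle|^2$ of a signal $x\in\BC^n$. Reconstructing $x$ from such data is known as \emph{phase retrieval}. Since $|\langle a_j,x\rangle|^2=a_j^*(xx^*)a_j$, the data are linear in the rank one matrix $xx^*$. The PhaseLift method \cite{CSV} searches for this matrix by convex programming, and it succeeds with $O(n)$ Gaussian vectors $a_j$ \cite{CL}. We are concerned with the same problem for matrices of any rank.

\subsection{Low rank matrix recovery}

Let $\CH_n$ be the space of Hermitian $n\times n$ matrices. We write $\|Z\|_p$ for the Schatten-$p$ norm, so that $p=1,2,\infty$ give the nuclear, Frobenius and operator norm. For a random variable $S$ we write $\|S\|_{L_p}=(\BE|S|^p)^{1/p}$. Vectors $a_1,\ldots,a_m\in\BC^n$ define the measurement map
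\[
\CA:\CH_n\to\BR^m,\qquad \CA(Z)=(a_j^*Za_j)_{j=1}^m .
\]
Given the data
\begin{equation}\label{eq:data}
b=\CA(X)+\epsilon,\qquad \|\epsilon\|_{\ell_2}\leq\eta,
\end{equation}
one estimates the low rank matrix $X$ by solving
\begin{equation}\label{eq:program}
\underset{Z\in\CH_n}{\text{minimize}}\ \|Z\|_1\quad\text{subject to}\quad\|\CA(Z)-b\|_{\ell_2}\leq\eta .
\end{equation}

Two routes to uniform guarantees for such programs are well established. Chen, Chi and Goldsmith \cite{CCG} and Cai and Zhang \cite{CZ} prove a restricted isometry property in mixed norms. This takes subgaussian vectors, a net of the low rank matrices and a decomposition of the error into blocks of low rank.

Kueng, Rauhut and Terstiege \cite{KRT} use the small ball method of Koltchinskii and Mendelson \cite{KM,Me} in the form given by Tropp \cite{Tr}; see also \cite{KKRT} and the survey \cite{Survey}. That method rests on symmetrization, the contraction principle and the bounded differences inequality. To apply it, one needs a small ball estimate and a bound for
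\begin{equation}\label{eq:width}
\BE\Big\|\sum_{j=1}^m\varepsilon_ja_ja_j^*\Big\|_\infty,
\end{equation}
where the $\varepsilon_j$ are random signs. For Gaussian vectors, \eqref{eq:width} is bounded with a net. For the designs described next, \cite{KRT} uses the noncommutative Khintchine and matrix Chernoff inequalities, which cost a factor $\log n$ in $m$. Huang and Li \cite{HL} recently removed this factor by combining the small ball method with theorems on heavy-tailed sample covariance matrices, such as that of Tikhomirov \cite{Ti}.

The proof below follows neither route. In particular, the quantity \eqref{eq:width} never arises.

\subsection{Weighted complex projective designs}

Designs are finitely supported distributions that share low order moments with a vector $u$ drawn uniformly from the unit sphere of $\BC^n$. Put
\[
M_t=\BE(uu^*)^{\otimes t},\qquad d_t=\binom{n+t-1}{t}.
\]

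\begin{definition}[\emph{weighted $t$-design}, \cite{Sc}]\label{def:design}
Unit vectors $w_1,\ldots,w_N\in\BC^n$ with probabilities $p_1,\ldots,p_N$ form a \emph{weighted $t$-design} if
\[
\Delta_t:=\sum_{i=1}^Np_i(w_iw_i^*)^{\otimes t}-M_t=0 .
\]
\end{definition}

We say that $a$ is \emph{sampled from} $\{p_i,w_i\}$ if $a=\sqrt[4]{n(n+1)}\,w_i$ with probability $p_i$. The measurement matrices are then $\sqrt{n(n+1)}\,w_iw_i^*$, as in \cite{KRT}.

\section{Main results}

Throughout, $1\leq r\leq n$ are integers, and $C_1,C_2>0$ are universal constants that have the same values in all statements.

\subsection{Recovery from rank one Gaussian measurements}

\begin{theorem}\label{thm:gauss}
Let $a_1,\ldots,a_m\in\BC^n$ be independent standard Gaussian vectors, where
\[
m\geq C_1nr .
\]
With probability at least $1-e^{-C_2m}$ the following holds. For every $X\in\CH_n$ of rank at most $r$ and all data as in \eqref{eq:data}, every solution $X^\#$ of \eqref{eq:program} satisfies
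\begin{equation}\label{eq:error}
\|X-X^\#\|_2\leq\frac{12\,\eta}{\sqrt m}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2]{KRT}, which is stated there for positive semidefinite $X$.

\subsection{Recovery with 4-designs}

\begin{theorem}\label{thm:design}
Theorem~\ref{thm:gauss} remains true if $a_1,\ldots,a_m$ are sampled independently from a weighted $4$-design.
\end{theorem}

This contains \cite[Theorem 3]{KRT}, which assumes $n\geq2$ and $m\geq Cnr\log n$. The sampling rate $O(nr)$ for $4$-designs is due to \cite{HL}. Our contribution is the proof. It gives poor numerical values of $C_1$ and $C_2$, which we have not tried to optimize.

\subsection{Extensions}\label{sec:ext}

The two variants treated in \cite{KRT} need no separate argument.

\subsubsection{Real-valued case}
Theorem~\ref{thm:gauss} holds for standard Gaussian vectors in $\BR^n$, with the real symmetric matrices in place of $\CH_n$.

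\subsubsection{Positive semidefinite matrices}
If $X\succcurlyeq0$, one may minimize $\tr(Z)$ over all $Z\succcurlyeq0$ with $\|\CA(Z)-b\|_{\ell_2}\leq\eta$. Theorems~\ref{thm:gauss}, \ref{thm:design} and \ref{thm:approx} hold for this program as well.

\section{Approximate designs and quantum state tomography}

In quantum state tomography $X$ is a density operator, and the measurements have to be realized in an experiment. Efficient implementations are known for ensembles that satisfy Definition~\ref{def:design} only approximately \cite{AE}.

\begin{definition}[\emph{approximate $t$-design}]
A weighted set $\{p_i,w_i\}$ of unit vectors is an \emph{approximate $t$-design of $p$-norm accuracy $\theta_p$} if $\|\Delta_t\|_p\leq\theta_p/d_t$.
\end{definition}

\begin{theorem}\label{thm:approx}
Theorem~\ref{thm:gauss} remains true if $a_1,\ldots,a_m$ are sampled independently from an approximate $4$-design of accuracy $\theta_\infty\leq1/(16r^2)$ or $\theta_1\leq1/4$.
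\end{theorem}

This is \cite[Theorem 5]{KRT}, with the same accuracy thresholds and without the factor $\log n$. Tomography protocols based on such designs are described in \cite[Section 3.2]{KRT}.

\section{Proofs}

For $Y\in\CH_n$ put $\sigma(Y)=\big(\tr(Y)^2+\|Y\|_2^2\big)^{1/2}$, and consider the cone
\[
K_r=\big\{Y\in\CH_n:\ \|Y\|_1\leq\sqrt{6r}\,\|Y\|_2\big\}.
\]
All three theorems come from the following statement.

\begin{proposition}\label{prop:main}
Let $a_1,\ldots,a_m$ be independent copies of a random vector $a\in\BC^n$ such that
\begin{equation}\label{eq:moments}
\|a^*Ya\|_{L_2}\geq\tfrac12\sigma(Y)\quad\text{and}\quad\|a^*Ya\|_{L_4}\leq3\sigma(Y)\qquad\text{for all }Y\in K_r .
\end{equation}
If $m\geq C_1nr$, then with probability at least $1-e^{-C_2m}$,
\begin{equation}\label{eq:lower}
\|\CA(Y)\|_{\ell_2}\geq\tfrac16\sqrt m\,\|Y\|_2\qquad\text{for all }Y\in K_r .
\end{equation}
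\end{proposition}

The plan is to bound $(a^*Ya)^2$ from below by an average of one fixed bounded function, in such a way that $Y$ enters only through the averaging measure. Such averages are controlled simultaneously by the following standard PAC-Bayesian lemma \cite{Mc,Ca}. For positive probability densities $q,q_0$ we write $D(q\|q_0)=\int q\log(q/q_0)$ for the relative entropy. It is additive over product densities.

\begin{lemma}\label{lem:pac}
Let $a_1,\ldots,a_m$ be independent copies of a random vector $a\in\BC^n$. Fix $\lambda>0$, a positive probability density $q_0$ on a Euclidean space $E$, and a measurable function $f:\BC^n\times E\to[-1,1]$. Put $f_q(v)=\int f(v,z)q(z)\,dz$. With probability at least $1-e^{-\lambda^2m/2}$, every positive probability density $q$ with $D(q\|q_0)\leq\lambda^2m$ satisfies
\[
\frac1m\sum_{j=1}^mf_q(a_j)\geq\BE f_q(a)-2\lambda .
\]
\end{lemma}

\begin{proof}
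Let $G(z)=\lambda\sum_j\big(\BE f(a,z)-f(a_j,z)\big)$. Hoeffding's lemma \cite{Ho} states that $\BE e^{\lambda(\BE S-S)}\leq e^{\lambda^2/2}$ whenever $|S|\leq1$. Hence $\BE e^{G(z)}\leq e^{\lambda^2m/2}$ for each $z$. By Fubini's theorem and Markov's inequality, $\int e^Gq_0\leq e^{\lambda^2m}$ holds with the stated probability. On this event, Jensen's inequality gives
\[
\int Gq-D(q\|q_0)=\int q\log\frac{e^Gq_0}{q}\leq\log\int e^Gq_0\leq\lambda^2m
\]
for all admissible $q$. Thus $\int Gq\leq2\lambda^2m$, and we divide by $\lambda m$.
\end{proof}

We now construct the averaging measures. Let $k=6r$. For $v\in\BC^n$ and $\omega=(g_1,\ldots,g_k,h_1,\ldots,h_k)\in(\BC^n)^{2k}$ define
\[
W(v,\omega)=\frac1{\sqrt k}\sum_{i=1}^k\big(|v^*g_i|^2-|v^*h_i|^2\big).
\]
Split $Y\in\CH_n$ into its positive and negative parts, $Y=Y_+-Y_-$, and put
\[
\Sigma_\pm=\frac{\id}{n}+\frac{Y_\pm}{\sqrt k}.
\]
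Let $\rho_Y$ be the density under which the components of $\omega$ are independent centered complex Gaussian vectors, the $g_i$ with covariance $\Sigma_+$ and the $h_i$ with covariance $\Sigma_-$. In particular, $\rho_0$ corresponds to $Y=0$. Finally, for $\delta>0$ let
\[
\psi_Y(v)=\int\sin\big(\delta W(v,\omega)\big)\rho_Y(\omega)\,d\omega .
\]

\begin{lemma}\label{lem:smooth}
For all $Y\in\CH_n$ and $v\in\BC^n$,
\begin{align}
D(\rho_Y\|\rho_0)&\leq n\sqrt k\,\|Y\|_1,\label{eq:entropy}\\
|\psi_Y(v)|&\leq\delta\,|v^*Yv|,\label{eq:minorant}\\
|\psi_Y(v)-\delta\,v^*Yv|&\leq\tfrac12\delta^2\big((v^*Yv)^2+(v^*\Sigma_+v)^2+(v^*\Sigma_-v)^2\big).\label{eq:taylor}
\end{align}
\end{lemma}

\begin{proof}
The complex Gaussian density with covariance $\Sigma$ is $e^{-z^*\Sigma^{-1}z}/\det(\pi\Sigma)$. Its relative entropy with respect to the one with covariance $\id/n$ is therefore
\[
n\tr(\Sigma)-n-\log\det(n\Sigma).
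\]
For $\Sigma=\Sigma_\pm$ this is at most $n\tr(Y_\pm)/\sqrt k$, because $n\Sigma_\pm\succcurlyeq\id$. Summing over the $2k$ vectors gives \eqref{eq:entropy}.

Write $\alpha_\pm=v^*\Sigma_\pm v$, so that $\alpha_+-\alpha_-=v^*Yv/\sqrt k$. Under $\rho_Y$, the variable $W(v,\omega)$ has the same law as
\[
W=\frac{\alpha_+\chi-\alpha_-\chi'}{\sqrt k}=v^*Yv\,\frac{\chi}{k}+W_0,\qquad W_0=\frac{\alpha_-(\chi-\chi')}{\sqrt k}.
\]
Here $\chi$ and $\chi'$ are independent, and each is a sum of $k$ independent standard exponential variables, so each has mean and variance $k$. Since $W_0$ is symmetric, $\BE\sin(\delta W_0)=0$. The sine is $1$-Lipschitz, and so
\[
|\psi_Y(v)|=|\BE\sin(\delta W)-\BE\sin(\delta W_0)|\leq\delta\,\BE|W-W_0|=\delta\,|v^*Yv| .
\]
This is \eqref{eq:minorant}. Moreover, $W$ has mean $v^*Yv$ and variance $\alpha_+^2+\alpha_-^2$. Hence \eqref{eq:taylor} follows from $|\sin x-x|\leq x^2/2$.
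\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose
\[
\delta=\frac1{400},\qquad\lambda=\frac{\delta^2}{64},\qquad C_1=\frac{12}{\lambda^2},\qquad C_2=\frac{\lambda^2}{2}.
\]
We apply Lemma~\ref{lem:pac} on the space of pairs $(\omega,\omega')$, with $q_0=\rho_0\otimes\rho_0$ and
\[
f\big(v,(\omega,\omega')\big)=\sin\big(\delta W(v,\omega)\big)\sin\big(\delta W(v,\omega')\big).
\]
Neither depends on $Y$. We show that \eqref{eq:lower} holds on the event given by the lemma.

Let $Y\in K_r$. By homogeneity we may assume $\sigma(Y)=1$. Then $\|Y\|_1\leq\sqrt k$, and so $\tr(\Sigma_\pm)\leq2$. For a unit vector $x$ we have $xx^*\in K_r$ and $\sigma(xx^*)=\sqrt2$. Applying \eqref{eq:moments} to each term in the spectral decomposition of $\Sigma_\pm$ gives
\begin{equation}\label{eq:sigma}
\|a^*\Sigma_\pm a\|_{L_4}\leq3\sqrt2\,\tr(\Sigma_\pm)\leq\sqrt{72}.
\end{equation}
By \eqref{eq:taylor}, \eqref{eq:moments} and the triangle inequality in $L_2$,
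\[
\|\psi_Y(a)\|_{L_2}\geq\frac\delta2-\frac{\delta^2}{2}(9+72+72)\geq\frac\delta4 .
\]
Now take $q=\rho_Y\otimes\rho_Y$. Then $f_q=\psi_Y^2$, and \eqref{eq:entropy} gives $D(q\|q_0)\leq2nk=12nr\leq\lambda^2m$. From \eqref{eq:minorant} and Lemma~\ref{lem:pac} we obtain
\[
\frac{\delta^2}{m}\sum_{j=1}^m(a_j^*Ya_j)^2\geq\frac1m\sum_{j=1}^m\psi_Y(a_j)^2\geq\frac{\delta^2}{16}-2\lambda=\frac{\delta^2}{32}.
\]
Since $\|Y\|_2\leq\sigma(Y)=1$, this proves \eqref{eq:lower}.
\end{proof}

\begin{remark}\label{rem:credit}
The closest precedent for this argument is the PAC-Bayesian treatment of random quadratic forms by Audibert and Catoni \cite{AC} and Oliveira \cite{Ol}. Related arguments for matrices, including the use of truncating functions, appear in \cite{CG,Zh}. Those works perturb a vector parameter additively, whereas we place the matrix parameter in the covariance. Replacing $Y$ by a random sum of $O(r)$ rank one matrices is a Gaussian form of Maurey's empirical method \cite{Pi}. Writing a square as an average over two independent draws is also known in PAC-Bayesian theory \cite{LLMGU}.

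What the present construction adds is \eqref{eq:minorant}. The noise $W_0$ cancels by symmetry, so this bound has no error term. For this reason no upper bound on $\sum_ja_ja_j^*$, or on any other matrix built from the sample, is needed.
\end{remark}

It remains to connect the cone $K_r$ with the program \eqref{eq:program}. The next lemma is a standard estimate in the spirit of \cite{RFP}. A version with a better constant is proved by conic duality in \cite[Lemma 10]{KRT}.

\begin{lemma}\label{lem:cone}
Let $X,Y\in\CH_n$, where $X$ has rank at most $r$. If $\|X+Y\|_1\leq\|X\|_1$, then $Y\in K_r$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projector onto the range of $X$, and let $Q=\id-P$. The matrix $U=P-Q$ is unitary and $PZP+QZQ=\frac12(Z+UZU)$. Hence $\|PZP\|_1+\|QZQ\|_1\leq\|Z\|_1$ for all $Z$. Taking $Z=X+Y$ gives
\[
\|X+PYP\|_1+\|QYQ\|_1\leq\|X\|_1,
\]
and so $\|QYQ\|_1\leq\|PYP\|_1$. Now $Y=PY+QYP+QYQ$, and the matrices $PY$, $QYP$ and $PYP$ have rank at most $r$. By the Cauchy--Schwarz inequality,
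\begin{align*}
\|Y\|_1&\leq\|PY\|_1+\|QYP\|_1+\|PYP\|_1\\
&\leq\sqrt{3r}\,\big(\|PY\|_2^2+\|QYP\|_2^2+\|PYP\|_2^2\big)^{1/2}\\
&=\sqrt{3r}\,\big(\|PY\|_2^2+\|YP\|_2^2\big)^{1/2}\leq\sqrt{6r}\,\|Y\|_2 .\qedhere
\end{align*}
\end{proof}

Suppose that \eqref{eq:lower} holds, that $X$ has rank at most $r$, and that $X^\#$ solves \eqref{eq:program}. Since $X$ is feasible, $\|X^\#\|_1\leq\|X\|_1$. Thus $X^\#-X\in K_r$ by Lemma~\ref{lem:cone}, and
\[
\tfrac16\sqrt m\,\|X^\#-X\|_2\leq\|\CA(X^\#)-b\|_{\ell_2}+\|b-\CA(X)\|_{\ell_2}\leq2\eta ,
\]
which is \eqref{eq:error}. Each of the three theorems therefore follows once we have checked the moment condition \eqref{eq:moments}.

\subsection{Proof of Theorem~\ref{thm:gauss}}\label{sec:gauss}

Let $\gamma\in\BC^n$ be standard Gaussian, and let $y_1,\ldots,y_n$ be the eigenvalues of $Y\in\CH_n$. By unitary invariance, $\gamma^*Y\gamma$ has the law of $\tr(Y)+\sum_iy_i\xi_i$, where $\xi_i=|\gamma_i|^2-1$. The $\xi_i$ are independent and centered, with $\BE\xi_i^2=1$ and $\BE\xi_i^4=9$. Therefore
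\[
\BE\Big(\sum_iy_i\xi_i\Big)^4=9\sum_iy_i^4+3\sum_{i\neq j}y_i^2y_j^2\leq9\|Y\|_2^4 ,
\]
and we obtain
\begin{equation}\label{eq:gauss}
\|\gamma^*Y\gamma\|_{L_2}=\sigma(Y),\qquad\|\gamma^*Y\gamma\|_{L_4}\leq|\tr(Y)|+\sqrt3\,\|Y\|_2\leq2\sigma(Y).
\end{equation}
This implies \eqref{eq:moments}.\qed

\subsection{Proof of Theorem~\ref{thm:design}}

Write $\gamma=\|\gamma\|_{\ell_2}u$. The direction $u$ is uniform on the sphere and independent of the length, and $\BE\|\gamma\|_{\ell_2}^{2t}=n(n+1)\cdots(n+t-1)=t!\,d_t$. Hence $\BE(\gamma^*Y\gamma)^t=t!\,d_t\tr(M_tY^{\otimes t})$. If $a$ is sampled from any weighted set of unit vectors, it follows that
\begin{equation}\label{eq:compare}
\BE(a^*Ya)^t=c_t\Big(\BE(\gamma^*Y\gamma)^t+t!\,d_t\tr(\Delta_tY^{\otimes t})\Big),\qquad c_t=\frac{(n(n+1))^{t/2}}{t!\,d_t}.
\end{equation}
Note that $c_2=1$ and $c_4\leq1$. For a $4$-design we have $\Delta_4=0$. Then also $\Delta_2=0$, since $\Delta_2$ is the partial trace of $\Delta_4$ over two tensor factors. So \eqref{eq:moments} follows from \eqref{eq:gauss}.\qed

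\subsection{Proof of the extensions in Section~\ref{sec:ext}}

In the real case we keep the auxiliary vectors $g_i,h_i$ complex. For real $Y$ the matrices $\Sigma_\pm$ have real eigenbases, so the proof of Proposition~\ref{prop:main}, including \eqref{eq:sigma}, uses \eqref{eq:moments} only for real symmetric matrices. In Section~\ref{sec:gauss} we now have $\BE\xi_i^2=2$ and $\BE\xi_i^4=60$. This gives $\|\gamma^*Y\gamma\|_{L_2}\geq\sigma(Y)$ and
\[
\|\gamma^*Y\gamma\|_{L_4}\leq|\tr(Y)|+60^{1/4}\|Y\|_2\leq\big(1+\sqrt{60}\big)^{1/2}\sigma(Y)\leq3\sigma(Y).
\]

In the positive semidefinite case, a minimizer satisfies the data constraint and $\|X^\#\|_1=\tr(X^\#)\leq\tr(X)=\|X\|_1$. Nothing else about $X^\#$ was used to derive \eqref{eq:error}.\qed

\subsection{Proof of Theorem~\ref{thm:approx}}

As in \cite{KRT}, we bound the last term of \eqref{eq:compare} by H\"older's inequality. Let $Y\in K_r$ with $\sigma(Y)=1$, so that $\|Y\|_1^2\leq6r$ and $\|Y\|_\infty\leq1$. The bound $\|\Delta_t\|_p\leq\theta_p/d_t$ holds for $t=4$ by assumption, and for $t=2$ by Lemma~\ref{lem:order} in the appendix. Hence, for $t=2,4$,
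\[
t!\,d_t\,|\tr(\Delta_tY^{\otimes t})|\leq
\begin{cases}
t!\,\theta_\infty\|Y\|_1^t\leq t!\,(6r)^{t/2}/(16r^2)&\text{if }p=\infty,\\
t!\,\theta_1\|Y\|_\infty^t\leq t!/4&\text{if }p=1.
\end{cases}
\]
In both cases this is at most $3/4$ for $t=2$ and at most $54$ for $t=4$. By \eqref{eq:gauss} and \eqref{eq:compare},
\[
\BE(a^*Ya)^2\geq1-\tfrac34=\tfrac14,\qquad\BE(a^*Ya)^4\leq16+54\leq3^4 .
\]
This is \eqref{eq:moments}.\qed

\section{Appendix}

We include the proof of a known fact about approximate designs, following \cite[Lemma 16]{KRT}.

\begin{lemma}\label{lem:order}
Let $p\in\{1,\infty\}$. If $\|\Delta_4\|_p\leq\theta/d_4$, then $\|\Delta_2\|_p\leq\theta/d_2$.
\end{lemma}

\begin{proof}
The partial trace over two tensor factors maps $M_4$ to $M_2$ and $\Delta_4$ to $\Delta_2$, because all vectors involved have unit length. It does not increase the nuclear norm, and $d_4\geq d_2$. This settles $p=1$.

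For $p=\infty$ we use the standard consequence of Schur's lemma that $d_tM_t$ is the orthogonal projector onto the symmetric subspace $\Sym^t\subset(\BC^n)^{\otimes t}$; see \cite[Lemma 1]{Sc}. The matrix $\Delta_4$ is Hermitian with range in $\Sym^4$, so the hypothesis says that $-\theta M_4\preccurlyeq\Delta_4\preccurlyeq\theta M_4$. The partial trace preserves the semidefinite order. Hence $-\theta M_2\preccurlyeq\Delta_2\preccurlyeq\theta M_2$, which gives the claim.
\end{proof}

\end{document}
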